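\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Prt}{{\Pr}^{\theta}}

\begin{document}
\title{Common Learning with Infinite Signal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents commonly learn a parameter when repeated private signals make it approximate common knowledge.
Cripps, Ely, Mailath, and Samuelson showed that individual learning implies common learning for finite signal spaces, and that the implication can fail for infinite ones.
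We determine when it holds in the standard model of real-valued, symmetric, affiliated signals with monotone likelihood ratios.
The answer depends on the probability $G(x)$ that an agent with signal $x$ assigns to a peer having a lower signal.
Provided $G$ has limits at $\pm\infty$, a parameter is commonly learned if and only if $G$ tends to $1$ in the upper tail and to $0$ in the lower tail, where a tail may be ignored if no other parameter lies in that direction.
Otherwise, for some $p<1$, the parameter is not common $p$-belief at any date or after any history.

For arbitrary signal spaces, we show that compactness of the conditional expectation operator between two agents implies common learning, with a failure probability within a constant factor of that of individual learning.
As an application, when signals add a common shock and log-concave private noise to the parameter, common learning holds exactly when the exponential tail rate of the shock is at least that of the noise.
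\end{abstract}

\section{Introduction}

Agents who wish to coordinate on an unknown parameter need more than accurate beliefs about it.
Each must also be confident that the others are confident, and so on.
\citet{cems08} say that the parameter is \emph{commonly learned} if accumulating private signals eventually produce this whole hierarchy of beliefs.
They prove that with finitely many signal values, drawn independently over time, individual learning is enough.
They also give a countably infinite signal structure, modeled on the electronic mail game, for which it is not.

Many models of private information, however, use real-valued signals with a positive density, and neither result applies to them.
Which infinite signal structures permit common learning has, to our knowledge, remained open.
We know of no criterion even for the usual specification in which a signal is the sum of the parameter, a common shock, and private noise.

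We approach this question with an idea from peer prediction.
\citet{fkm25} study agents who turn a real-valued signal into a binary report by comparing it with a threshold.
They observe that the fate of a threshold is decided by the agent whose signal lies exactly on it, through the function
\[ G(x)=\Pr[X'\le x\mid X=x], \]
where $X$ is her signal and $X'$ is a peer's.
Common belief is also a property of binary reports based on rich information, although the information is now a history of growing length.
We show that the one-period function $G$ still decides the outcome.

\subsection{Motivating example: a common shock}

Let $\theta\in\{0,1\}$ have a uniform prior.
In each period, two agents observe $X_i=\theta+Z+Z_i$, where the shock $Z$ is shared, the noise terms $Z_i$ are standard normal, and all three are drawn afresh.
After $T$ periods each agent reports $H$ or $L$.
Reporting $L$ pays nothing.
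Reporting $H$ pays $0.1$ if $\theta=0$ and the peer also reports $H$, and costs $0.9$ otherwise.
Thus $H$ can be reported in equilibrium only where $\theta=0$ is common $0.9$-belief.

An agent whose signals are all high doubts that $\theta=0$, and reports $L$.
The question is how far such reports spread.
Consider an agent who has one signal $x$ just below the level that triggers $L$, and whose other signals are far above it.
Given $\theta=0$, she expects her peer to report $L$ with probability about $1-G(x)$.

If $Z$ is standard normal, then $G(x)=\Phi(x/\sqrt6)$, which tends to $1$.
An agent with an extreme signal is nearly sure that her peer's is less extreme.
The spread of $L$ stops, and the parameter is commonly learned.

Now give $Z$ the Laplace density $e^{-|z|}/2$.
Then $G(x)$ increases only to $\Phi(1/\sqrt2)\approx0.76$.
The marginal agent always faces a risk of about $0.24$ or more, so she switches to $L$, and the threshold for that period's signal drifts downward without bound.
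We will show that this can be repeated for every period.
Both agents learn $\theta$ exponentially fast, yet it is \emph{never} common $0.9$-belief.

\subsection{Results}

In \S~\ref{sec:real} we characterize common learning for real-valued, symmetric, affiliated signals with monotone likelihood ratios, assuming that $G$ has limits at $\pm\infty$ (Theorem~\ref{thm:main}).
Higher parameters obstruct common learning exactly when $G(+\infty)<1$, and lower parameters exactly when $G(-\infty)>0$.
In the language of copulas, the obstruction is tail dependence.
The theorem applies to each parameter separately and to any number of agents.

In \S~\ref{sec:general} we drop order and symmetry.
For two agents with arbitrary signal spaces, common learning holds whenever the operator $\varphi\mapsto\E[\varphi(X_1)\mid X_2]$ is compact (Theorem~\ref{thm:compact}).
The same is true for more agents if no two of them share a nontrivial event.
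Moreover, the probability that common $p$-belief has not been reached is within a constant factor of the error probability of the worst-informed agent.
Among the affiliated structures of Theorem~\ref{thm:main}, compactness is also necessary for common learning against all alternatives.

In \S~\ref{sec:additive} we classify the additive model by the tails of its shock and noise (Theorem~\ref{thm:additive}).
With normal noise, for example, a Laplace, logistic, or Student $t$ shock of any scale prevents common learning.

\subsection{Related Work}

The closest work is \citet{cems08}.
Their positive result constructs evident events from empirical frequencies using a contraction, and their counterexample is an infection argument in the style of \citet{rubinstein89}.
Both ideas reappear in \S~\ref{sec:real}.
The new ingredients are a control on rare signals that comes from $G$, and a way to pass the infection from one period's signal to the next under a positive density.
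Theorem~\ref{thm:compact} contains their finite theorem for two agents.

For finite signals, \citet{fii23} show that common and individual learning have the same exponential rate, whatever the correlation between agents.
We obtain agreement up to a constant factor, for infinite signal spaces as well, and we show that outside the compact case the dependence between agents can decide whether common learning occurs at all.
\citet{cripps24} also works with finite signals.
Particular infinite-signal environments have, to our recollection, been treated in unpublished work by Dogan and by Faingold and Tamuz, which we have not been able to consult.
We claim no novelty for the jointly Gaussian case.
Other work varies the model in different directions, allowing dependence over time \citep{cems13}, delayed communication \citep{ss11}, or networks \citep{rtz26}.

The function $G$ is known in global games as the \emph{rank belief} \citep{msy16}, and \citet{my19} show how fat-tailed common shocks shape it.
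Those papers, like the threshold analysis of \citet{fkm25}, concern agents with one real-valued signal.
We also use the critical path bound of \citet{km97}, drift inequalities from the theory of Markov chains \citep{mt09}, and hypercontractivity, whose connection to the spreading of sets goes back to \citet{ag76}.

\section{Real-Valued Signals}\label{sec:real}

\subsection{Model}

We first give the general model, which is also used in later sections.
There are $n\ge2$ agents and a finite set $\Theta$ of at least two parameters, with a prior $\mu$ of full support.
Given the parameter, signal profiles $(X_{1t},\dots,X_{nt})$ are i.i.d.\ over periods $t$ and take values in standard Borel spaces.
At date $T$, agent $i$ knows her history $\bX_i=(X_{i1},\dots,X_{iT})$.
We write $\Prt$ for probability given $\theta$.
We fix regular versions of all conditional probabilities, using Bayes' rule whenever there are continuous densities.
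Each agent's signal distribution is assumed to differ across parameters, so her posterior on the true parameter tends to $1$ almost surely.

Let $B^p(E)$ be the event that every agent assigns probability at least $p$ to $E$ at date $T$.
The event that $\theta$ is \emph{common $p$-belief} is $C_T^p(\theta)=\bigcap_{k\ge1}(B^p)^k(\theta)$.
An event $E$ is \emph{$p$-evident} if $E\subseteq B^p(E)$.
By \citet{ms89}, $C^p_T(\theta)$ is the largest $p$-evident subset of $B^p(\theta)$.

\begin{definition}
The parameter $\theta$ is \emph{commonly learned} if $\Prt[C^p_T(\theta)]\to1$ as $T\to\infty$ for every $p<1$.
\end{definition}

To establish common belief, we look for sets of histories on which reporting $H$ sustains itself.

\begin{observation}\label{obs:evident}
Let $E_1,\dots,E_n$ be measurable sets of histories.
Suppose that for all $i\ne j$ and $\bx\in E_i$,
\[ \Pr[\theta\mid\bX_i=\bx]\ge q \quad\text{and}\quad \Prt[\bX_j\notin E_j\mid\bX_i=\bx]\le\eta. \]
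If $q(1-n\eta)\ge p$, then $\Prt[C_T^p(\theta)]\ge\Prt[\bX_i\in E_i\text{ for all }i]$.
\end{observation}

\begin{proof}
Let $E$ be the event that the parameter is $\theta$ and $\bX_i\in E_i$ for all $i$.
On $E$, each agent assigns probability at least $q(1-n\eta)$ to $E$.
Hence $E\subseteq B^p(E)\subseteq B^p(\theta)$, and so $E\subseteq C^p_T(\theta)$.
\end{proof}

In the rest of this section, signals satisfy the following condition, which combines symmetry with the affiliation of \citet{mw82}.

\begin{condition}\label{cond:reg}
Signals are real-valued.
Under each $\theta$, all pairs $(X_{it},X_{jt})$ with $i\ne j$ have the same symmetric, continuous, strictly positive density $\pi^\theta$ on $\R^2$, with a continuous marginal density $f^\theta$.
Moreover, $\pi^\theta(x,y)\pi^\theta(x',y')\ge\pi^\theta(x,y')\pi^\theta(x',y)$ whenever $x<x'$ and $y<y'$.
\end{condition}

We drop the superscript when $\theta$ is fixed, and write $(X,X')$ for a pair of signals and $(\bX,\bX')$ for a pair of histories.
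Let $F$ be the marginal CDF and $\bar F=1-F$.
Define
\[ P(\tau;x)=\Prt[X'\le\tau\mid X=x],\qquad G(x)=P(x;x),\qquad K\varphi(x)=\E^\theta[\varphi(X')\mid X=x]. \]
By Scheff\'e's lemma, $P$ is jointly continuous.
Thus $G$ is continuous, with values in $(0,1)$.
Affiliation makes $P(\tau;x)$ nonincreasing in $x$, so $K$ preserves nondecreasing functions.
By symmetry, $K$ is a self-adjoint contraction on $L^2(F)$.
Finally, \emph{reflecting} all signals by $x\mapsto-x$ preserves Condition~\ref{cond:reg} and replaces $G(x)$ by $1-G(-x)$.

\subsection{Characterization}

Splitting according to which of the two signals is larger gives
\begin{equation}\label{eq:tails}
\Prt[X>x,\,X'>x]=2\int_x^\infty(1-G)\,dF,\qquad \Prt[X\le x,\,X'\le x]=2\int_{-\infty}^xG\,dF.
\end{equation}
When the limits exist, $2(1-G(+\infty))$ and $2G(-\infty)$ are therefore the usual coefficients of upper and lower tail dependence.
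In particular, $G(-\infty)\le1/2$.

\begin{theorem}\label{thm:main}
Let Condition~\ref{cond:reg} hold.
Suppose $\Theta$ is ordered so that $f^{\theta'}/f^\theta$ is nondecreasing whenever $\theta<\theta'$.
Fix $\theta$, and suppose the limits $G^\theta(\pm\infty)$ exist.
Then $\theta$ is commonly learned if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $G^\theta(+\infty)=1$, or $\theta$ is the largest parameter;
\item[(b)] $G^\theta(-\infty)=0$, or $\theta$ is the smallest parameter.
\end{enumerate}
If either fails, there is $p<1$ such that $C^p_T(\theta)$ is empty for every $T$.
\end{theorem}

We prove sufficiency here and necessity in \S~\ref{sec:dynamics}.
The first step turns the belief of the marginal agent into a bound on how rare she expects her peer's signal to be.
We measure rarity by $V=\bar F^{-1/2}$.
This function is nondecreasing and at least $1$, and it has mean $2$ because $\bar F(X)$ is uniform.

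\begin{lemma}\label{lem:drift}
If $G(+\infty)=1$, then for every $\eta>0$ there is a constant $C>0$ such that $KV\le\eta V+C$ everywhere.
\end{lemma}

\begin{proof}
Let $U=\bar F(X)$, $U'=\bar F(X')$, and $\chi=\min\{1,\eta^2/16\}$.
By \eqref{eq:tails}, there is $\delta\in(0,1)$ such that $\Prt[U\le v,\,U'\le v]\le\chi v$ for all $v\le\delta$.
Take $x$ with $u=\bar F(x)\le\delta$, and take $v\le\delta$.
By monotonicity of $P$,
\[ \Prt[U'\le v\mid X=x]\le\frac{\Prt[U'\le v,\,U\le u]}{u}\le\min\Big\{1,\ \frac vu,\ \chi\max\Big\{1,\frac vu\Big\}\Big\}. \]
Now write $KV(x)=\int_0^\infty\Prt[U'<s^{-2}\mid X=x]\,ds$.
The range $s\le\delta^{-1/2}$ contributes at most $\delta^{-1/2}$.
On the remaining range, apply the bound with $v=s^{-2}$ and substitute $s=tV(x)$, so that $v/u=t^{-2}$.
This gives
\[ KV(x)\le\delta^{-1/2}+V(x)\Big(\int_0^1\min\{1,\chi t^{-2}\}\,dt+\int_1^\infty\min\{t^{-2},\chi\}\,dt\Big)\le\delta^{-1/2}+4\sqrt\chi\,V(x). \]
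Since $KV$ is nondecreasing, it is bounded by a constant on the remaining signals, where $\bar F(x)>\delta$.
\end{proof}

Next we build a self-sustaining set of histories from finitely many thresholds.
One threshold limits the rarity of the agent's signals.
The others limit a statistic of interest, her expectation of her peer's statistic, her expectation of that expectation, and so on.
For a history $\bx$, write $\langle\varphi\rangle_{\bx}=\frac1T\sum_t\varphi(x_t)$.

\begin{proposition}\label{prop:thresholds}
Suppose $G(+\infty)=1$.
Let $g$ be nondecreasing, with $\E^\theta g(X)=0$ and $g^2\le bV$ for some constant $b$.
For all $c>0$ and $\eta\in(0,1)$, there are measurable sets $E_T\subseteq\R^T$ such that:
\begin{enumerate}
\item[(i)] $\Prt[\bX\in E_T]\to1$;
\item[(ii)] $\langle g\rangle_{\bx}\le c$ for all $\bx\in E_T$;
\item[(iii)] for large $T$, $\Prt[\bX'\notin E_T\mid\bX=\bx]\le\eta$ for all $\bx\in E_T$.
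\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:drift}, choose $C$ with $KV\le(\eta/4)V+C$.
Put $\beta=1+C$, so that $KV\le\beta V$, and put $M=\max\{3,4C/\eta\}$.
Let $g_k=K^kg$.
Each $g_k$ is nondecreasing with mean zero, and Jensen's inequality gives $g_k^2\le b\beta^kV$.

We claim that $\|g_k\|_2\to0$.
If $K\varphi=\pm\varphi$ in $L^2(F)$, then $\varphi(X')=\pm\varphi(X)$ almost surely, and positivity of $\pi$ forces $\varphi$ to be constant.
So $g$ has no spectral mass at $\pm1$, and the claim follows from the spectral theorem.
Choose $N\ge1$ with $M\|g_N\|_2\le c/2$.
Monotonicity gives $g_N(x)^2\bar F(x)\le\|g_N\|_2^2$ whenever $g_N(x)>0$, and therefore
\begin{equation}\label{eq:last}
g_N\le\frac{c}{2M}V\quad\text{everywhere}.
\end{equation}

Let $c_k=c\,(1-\frac k{2N})$, and define
\[ E_T=\{\bx:\ \langle V\rangle_{\bx}\le M,\ \ \langle g_k\rangle_{\bx}\le c_k\text{ for }k=0,\dots,N-1\}. \]
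Part (i) follows from the law of large numbers, and part (ii) is the constraint $k=0$.

For (iii), condition on $\bX=\bx\in E_T$.
The coordinates of $\bX'$ are then independent.
The mean of $\langle V\rangle_{\bX'}$ is at most $\eta M/4+C\le\eta M/2$, so by Markov's inequality it exceeds $M$ with probability at most $\eta/2$.
By \eqref{eq:last}, the constraint $\langle g_k\rangle_{\bx}\le c_k$ also holds for $k=N$.
Hence for each $k<N$, the mean of $\langle g_k\rangle_{\bX'}$ is
\[ \langle g_{k+1}\rangle_{\bx}\le c_{k+1}=c_k-\frac c{2N}. \]
Its variance is at most $\langle K(g_k^2)\rangle_{\bx}/T\le b\beta^NM/T$.
By Chebyshev's inequality, the probability that one of these $N$ constraints fails is at most $N(2N/c)^2b\beta^NM/T$, which is below $\eta/2$ for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Fix $p<1$, and choose $\eta\in(0,1)$ with $1-n|\Theta|\eta>p$.
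Consider any $\theta'>\theta$.
If one exists, then (a) gives $G(+\infty)=1$.
The function $\ell=\log(f^{\theta'}/f^\theta)$ is nondecreasing, so
\[ e^{\ell(x)}\bar F(x)\le\int_x^\infty f^{\theta'}\le1,\qquad\text{that is,}\qquad \ell\le2\log V. \]
The mean of $\ell$ under $\theta$ is negative, possibly $-\infty$.
Thus for large $m$, the mean of $\max\{\ell,-m\}$ equals $-2c$ for some $c>0$.
The function $g=\max\{\ell,-m\}+2c$ satisfies the hypotheses of Proposition~\ref{prop:thresholds}.
On the resulting set $E_T^{\theta'}$ we have $\langle\ell\rangle_{\bx}\le-c$, so the likelihood ratio of $\theta'$ to $\theta$ is at most $e^{-cT}$.
For $\theta'<\theta$, reflection and (b) give a set with the same properties.

Let $E$ be the intersection of these sets over all $\theta'\ne\theta$.
Then $\Prt[\bX\in E]\to1$, and the posterior on $\theta$ tends to $1$ uniformly on $E$.
For large $T$, an agent with a history in $E$ assigns $\Prt$-probability at most $|\Theta|\eta$ to any given peer being outside $E$.
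Observation~\ref{obs:evident} completes the proof.
\end{proof}

\subsection{Dynamics}\label{sec:dynamics}

We now follow best responses when $G$ stays away from $1$.
The plan is to lower the threshold for one period's signal at a time.
While this happens, the signals not yet treated must stay high, and those already treated must stay in the region already covered.
The next two lemmas meet these two needs.

\begin{lemma}\label{lem:escape}
If $\sup_xG(x)<1$, then $P(\tau;x)\to0$ as $x\to\infty$ for every $\tau$.
\end{lemma}

\begin{proof}
Otherwise, by monotonicity, there are $\tau$ and $a>0$ with $P(\tau;x)\ge a$ for all $x$.
For $y>\tau$, let
\[ r_x(y)=\frac{\pi(x,y)}{\int_{-\infty}^\tau\pi(x,y')\,dy'}. \]
By affiliation, $r_x(y)$ is nondecreasing in $x$.
Also $\int_\tau^\infty r_x\le1/a$.
By monotone convergence, $r_\infty=\sup_xr_x$ is integrable on $(\tau,\infty)$.
The conditional density of $X'$ at $y>\tau$, given $X=x$, is $P(\tau;x)r_x(y)\le r_\infty(y)$.
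Hence $1-G(x)\le\int_x^\infty r_\infty\to0$, a contradiction.
\end{proof}

The second lemma is a symmetric form of the critical path bound of \citet{km97}.
We include a proof, since our spaces are uncountable.

\begin{lemma}\label{lem:core}
Let $(Y,Y')$ be an exchangeable pair, let $0<r<1/2$, and let $\Pr[Y\notin A]\le\epsilon$.
There is a measurable $A'\subseteq A$ with $\Pr[Y\notin A']\le2\epsilon/(1-2r)$ such that $\Pr[Y'\in A'\mid Y=y]\ge r$ for every $y\in A'$.
\end{lemma}

\begin{proof}
Let $A_0=A$ and $A_{m+1}=\{y\in A_m:\Pr[Y'\in A_m\mid Y=y]\ge r\}$.
The set $A'=\bigcap_mA_m$ has the last property by continuity of measure.
Let $D=A\setminus A'$.
Define $\rho$ to be $m$ on $A_m\setminus A_{m+1}$, to be $-1$ outside $A$, and to be $\infty$ on $A'$.
Every $y\in D$ satisfies $\Pr[\rho(Y')\ge\rho(y)\mid Y=y]<r$.
Using this fact twice, and exchangeability once,
\begin{align*}
(1-r)\Pr[Y\in D]&\le\Pr[Y\in D,\ \rho(Y')<\rho(Y)]=\Pr[Y'\in D,\ \rho(Y)<\rho(Y')]\\
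&\le\Pr[Y\notin A]+\Pr[Y\in D,\ \rho(Y')>\rho(Y)]\le\epsilon+r\Pr[Y\in D].
\end{align*}
So $\Pr[Y\in D]\le\epsilon/(1-2r)$, which gives the bound.
\end{proof}

The following proposition does not need monotone likelihood ratios.
It asks only that very high signals are not evidence for $\theta$ against some alternative.

\begin{proposition}\label{prop:fail}
Let Condition~\ref{cond:reg} hold.
Suppose that $\kappa=1-\sup_xG^\theta(x)$ is positive, and that $\liminf_{x\to\infty}f^{\theta'}(x)/f^\theta(x)\ge1$ for some $\theta'\ne\theta$.
Then $C_T^p(\theta)$ is empty for every $T$ whenever
\[ p>\max\Big\{\frac2{2+\kappa},\ \frac{\mu(\theta)}{\mu(\theta)+\mu(\theta')}\Big\}. \]
\end{proposition}

\begin{proof}
Fix $T$ and $p$, and let $\eta=(1-p)/p$.
Since $\eta<\kappa/2$, we can choose positive numbers $r<1/2$, $\kappa'<\kappa$, and $w<1$ with $r\kappa'w>\eta$.

Call a history \emph{excluded} if neither agent 1 nor agent 2 has that history anywhere on $C_T^p(\theta)$.
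Call a set excluded if all its members are.
There are two ways to show that $\bx$ is excluded.
\begin{enumerate}
\item[(E1)] $\Pr[\theta\mid\bX=\bx]<p$.
\item[(E2)] $\Prt[\bX'\in A\mid\bX=\bx]>\eta$ for some measurable excluded set $A$.
\end{enumerate}
The first is immediate.
For the second, suppose that (E2) holds and (E1) does not.
An agent with history $\bx$ then assigns probability more than $p\eta=1-p$ to her peer's history lying in $A$.
She therefore assigns probability less than $p$ to $C_T^p(\theta)$, which is $p$-evident, so $\bx$ is excluded.

We prove the following by induction on $k=0,\dots,T$.
\begin{quote}
For every $\epsilon>0$, there are a measurable $A\subseteq\R^k$ of $\Prt$-probability at least $1-\epsilon$ and a number $R$ such that $A\times[R,\infty)^{T-k}$ is excluded.
\end{quote}
For $k=0$, take $R$ large.
Since $T$ is fixed, the likelihood ratio of $\theta'$ to $\theta$ on $[R,\infty)^T$ is then bounded below by a number as close to $1$ as we like.
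The second lower bound on $p$ shows that (E1) applies.

Now assume the statement for some $k<T$, and fix $\epsilon$.
Apply it with $(1-2r)\epsilon/4$ in place of $\epsilon$, and shrink the resulting set by Lemma~\ref{lem:core}.
We obtain $A\subseteq\R^k$ of probability at least $1-\epsilon/2$, and a number $R$, with two properties.
First, $A\times[R,\infty)^{T-k}$ is excluded.
Second, an agent whose first $k$ signals lie in $A$ assigns $\Prt$-probability at least $r$ to the same being true of her peer.
(For $k=0$ the second property is trivial.)

Choose $x_0<R$ with $F(x_0)\le\epsilon/2$.
Since $1-P(x;x)\ge\kappa$ and $P$ is uniformly continuous on compact sets, there is a step size $d=(R-x_0)/N$, for some integer $N$, such that $1-P(x+d;x)\ge\kappa'$ for all $x\in[x_0,R]$.
Let $\tau_m=R-md$.
By monotonicity of $P$,
\[ \Prt[X'\ge\tau_m\mid X=x]\ge\kappa'\qquad\text{for all }x\ge\tau_{m+1}\text{ and }m<N. \]
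By Lemma~\ref{lem:escape}, we can also choose $R_0=R,R_1,\dots,R_N$ in turn so that
\[ \Prt[X'\ge R_m\mid X=x]\ge w^{1/T}\qquad\text{for all }x\ge R_{m+1}\text{ and }m<N. \]
Define
\[ D_m=A\times[\tau_m,\infty)\times[R_m,\infty)^{T-k-1}. \]
The set $D_0$ is excluded.
Periods are independent given $\theta$, so every $\bx\in D_{m+1}$ satisfies
\[ \Prt[\bX'\in D_m\mid\bX=\bx]\ge r\kappa'w>\eta. \]
By (E2), each of $D_1,\dots,D_N$ is excluded.
As $\tau_N=x_0$, the set $A\times[x_0,\infty)$ and the number $R_N$ prove the statement for $k+1$.

Finally, take $k=T$ and a sequence $\epsilon\to0$.
The union of the resulting sets is excluded, and its complement is Lebesgue null because $f$ is positive.
Every history assigns this union $\Prt$-probability $1>\eta$.
By (E2), all histories are excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Suppose (a) fails, so that $G(+\infty)<1$ and there is $\theta'>\theta$.
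The function $G$ is continuous and below $1$, and $G(-\infty)\le1/2$ by \eqref{eq:tails}.
Hence $\sup_xG(x)<1$.
The ratio $f^{\theta'}/f^\theta$ is nondecreasing with mean $1$ under $\theta$, so its limit at $+\infty$ is at least $1$.
Proposition~\ref{prop:fail} now applies.
If (b) fails, reflect the signals.
\end{proof}

Why does the bound on $p$ not deteriorate as $T$ grows?
Each step needs an unfavorable draw in only one period.
The untreated signals are so high that they cost almost nothing, and by Lemma~\ref{lem:core} all the treated signals together cost only a factor of about $2$.

\subsection{A Gaussian Model}

Let $\Theta\subset\R$ and $X_i=\theta+aZ+bZ_i$, with $a,b>0$ and independent standard normal terms.
With $\rho=a^2/(a^2+b^2)$, the calculation of \citet{fkm25} gives
\[ G^\theta(x)=\Phi\Big(\frac{(1-\rho)(x-\theta)}{b\sqrt{1+\rho}}\Big). \]
By Theorem~\ref{thm:main}, every parameter is commonly learned, however close $\rho$ is to $1$.
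Changing the dependence while keeping the marginals gives a different answer.

\begin{corollary}
Let two agents have $N(\theta,1)$ signals joined by the Clayton copula $(u^{-\alpha}+v^{-\alpha}-1)^{-1/\alpha}$, for any $\alpha>0$.
Then the smallest parameter is commonly learned, and no other parameter is.
\end{corollary}

\begin{proof}
The copula density is $(1+\alpha)(uv)^{-\alpha-1}(u^{-\alpha}+v^{-\alpha}-1)^{-2-1/\alpha}$.
Its logarithm has a positive mixed partial derivative, so Condition~\ref{cond:reg} holds.
Differentiating the copula gives $G(x)=(2-F(x)^\alpha)^{-1-1/\alpha}$.
Thus $G(+\infty)=1$ and $G(-\infty)>0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Other Signal Spaces}\label{sec:general}

We now allow arbitrary signal spaces and asymmetric agents.
Call a pair of random variables $(U,U')$ \emph{compact} if $\varphi\mapsto\E[\varphi(U)\mid U']$ is a compact operator from $L^2(U)$ to $L^2(U')$.
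The property is symmetric, since the operator in the other direction is the adjoint.
A \emph{shared event} is an event of $U$ that equals an event of $U'$ almost surely.
The pair is \emph{connected} if every shared event has probability $0$ or $1$.

Every finite pair is compact.
So is every pair with a square-integrable density relative to the product of its marginals, as the operator is then Hilbert--Schmidt.
This includes continuous positive densities on compact boxes and nondegenerate Gaussian vectors.

\subsection{Common learning and its speed}

Without an order we cannot use thresholds, so we bound the spread of arbitrary small sets.
We leave the proof of the following lemma to \S~\ref{app:small}.

\begin{lemma}\label{lem:small}
Fix a finite family of laws of compact, connected pairs.
For every $s\in(0,1)$ there is $\gamma>0$ with the following property.
For any $T$, any independent pairs $(U_t,U_t')_{t\le T}$ with laws in the family, and any event $A$ determined by $U_1,\dots,U_T$,
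\[ \E\big[\Pr[A\mid U_1',\dots,U_T']^2\big]\le s\Pr[A]+\Pr[A]^{1+\gamma}. \]
\end{lemma}

\begin{theorem}\label{thm:compact}
Suppose that under $\theta$ every pair $(X_{i1},X_{j1})$ with $i\ne j$ is compact.
If $n\ge3$, suppose also that every such pair is connected.
Then for all $0<p<q<1$ there is a constant $M$ such that, for every $T$,
\[ 1-\Prt[C_T^p(\theta)]\le M\sum_i\Prt\big[\Pr[\theta\mid\bX_i]<q\big]. \]
In particular, $\theta$ is commonly learned.
\end{theorem}

\begin{proof}
We first separate out shared events.
Suppose $n=2$, and let $K$ be the conditional expectation operator.
Indicators of shared events lie in the eigenspace of $K^*K$ for the eigenvalue $1$, which is finite-dimensional by compactness.
Up to null sets, the shared events thus form a finite algebra.
Let $W_t$ be the atom realized in period $t$.
Conditional on an atom, the pair is compact and connected.
If $n\ge3$, let $W_t$ be constant.
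In both cases $W=(W_1,\dots,W_T)$ is $\Prt$-almost surely a function of each agent's history.
Given $W$, Lemma~\ref{lem:small} applies to every pair of histories, with a family of laws that does not depend on $T$ or $W$.

Put $\eta=(1-p/q)/n$ and $s=\eta^2/(4n)$.
Take $\gamma$ from the lemma, and choose $\epsilon_0\in(0,1/2)$ with $(2\epsilon_0)^\gamma\le s$.
Starting from the agents who doubt $\theta$, we repeatedly add those who think some peer may have been added:
\begin{align*}
A_i^0&=\{\bx:\Pr[\theta\mid\bX_i=\bx]<q\},\\
A_i^{k+1}&=A_i^0\cup\bigcup_{j\ne i}\{\bx:\Prt[\bX_j\in A_j^k\mid\bX_i=\bx]>\eta\}.
\end{align*}
These sets increase with $k$.
Let $A_i=\bigcup_kA_i^k$.
By continuity of measure, the complements of the $A_i$ satisfy the hypotheses of Observation~\ref{obs:evident}.
It remains to bound the probability that some $\bX_i$ lies in $A_i$.

Fix a value $w$ of positive probability, and let $a_k=\sum_i\Prt[\bX_i\in A_i^k\mid W=w]$.
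Markov's inequality and Lemma~\ref{lem:small} give
\[ a_{k+1}\le a_0+n\eta^{-2}(s+a_k^\gamma)\,a_k. \]
If $a_0\le\epsilon_0$ and $a_k\le2a_0$, the right side is at most $a_0+a_k/2\le2a_0$.
So when $a_0\le\epsilon_0$, induction bounds the conditional probability in question by $2a_0\le a_0/\epsilon_0$.
When $a_0>\epsilon_0$, it is at most $1\le a_0/\epsilon_0$.
Averaging over $w$ proves the inequality with $M=1/\epsilon_0$.
Its right side tends to $0$ by individual learning.
\end{proof}

To interpret the bound, let $e_{i,T}=\E[1-\max_\theta\Pr[\theta\mid\bX_i]]$ be the error probability of agent $i$'s best guess, and let $e_T=\max_ie_{i,T}$.

\begin{corollary}
Suppose the hypotheses of Theorem~\ref{thm:compact} hold for every parameter, and let $1/2<p<1$.
There is a constant $M'$ such that, for every $T$,
\[ e_T\le\Pr[\text{the true parameter is not common $p$-belief at date }T]\le M'e_T. \]
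\end{corollary}

\begin{proof}
When the true parameter is common $p$-belief, every agent guesses it correctly.
This gives the lower bound.
For the upper bound, take $q=(1+p)/2$.
The posterior that agent $i$ places on false parameters has mean $\E[1-\sum_\theta\Pr[\theta\mid\bX_i]^2]\le2e_{i,T}$.
By Markov's inequality, her posterior on the true parameter is below $q$ with probability at most $2e_{i,T}/(1-q)$.
Now average Theorem~\ref{thm:compact} over the prior.
\end{proof}

\subsection{Compactness for affiliated signals}

For the signals of \S~\ref{sec:real}, compactness cannot be weakened if we want common learning against every alternative.

\begin{proposition}\label{prop:equiv}
Fix a signal distribution for $\theta$ that satisfies Condition~\ref{cond:reg}, and suppose $G(\pm\infty)$ exist.
The following are equivalent:
\begin{enumerate}
\item[(i)] $G(+\infty)=1$ and $G(-\infty)=0$;
\item[(ii)] the pair $(X,X')$ is compact;
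\item[(iii)] $\theta$ is commonly learned for every choice of the other parameters and their signal distributions.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and let $\tilde V=\bar F^{-1/2}+F^{-1/2}$.
By Lemma~\ref{lem:drift} and its reflection, for every $\eta>0$ there is $C$ with $K\tilde V\le\eta\tilde V+C$.
It follows that $K\tilde V\le\beta\tilde V$ everywhere for some $\beta$.
It also follows that $K\tilde V\le\alpha_m\tilde V$ on $S_m=\{\tilde V>m\}$, where $\alpha_m\to0$ as $m\to\infty$.
The Cauchy--Schwarz inequality gives $(K\varphi)^2\le(K\tilde V)\,K(\varphi^2/\tilde V)$.
By symmetry of $\pi$,
\[ \int_{S_m}(K\varphi)^2\,dF\le\alpha_m\int\tilde V\,K(\varphi^2/\tilde V)\,dF=\alpha_m\int\frac{K\tilde V}{\tilde V}\,\varphi^2\,dF\le\alpha_m\beta\|\varphi\|_2^2. \]
Thus $\mathbf 1_{S_m}K$ and its adjoint $K\mathbf 1_{S_m}$ tend to $0$ in norm, and $K$ is the norm limit of $\mathbf 1_{S_m^c}K\mathbf 1_{S_m^c}$.
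Since $S_m^c$ is compact, this operator has the bounded kernel $\pi(x,y)/(f(x)f(y))$ and is Hilbert--Schmidt.
This proves (ii).

The pair is connected because $\pi$ is positive, so (ii) implies (iii) by Theorem~\ref{thm:compact}.

Finally, suppose $G(+\infty)<1$.
Take a single alternative under which the agents' signals are independent with density $2Ff$.
Its likelihood ratio $2F$ is increasing, so by Theorem~\ref{thm:main}, $\theta$ is not commonly learned.
The case $G(-\infty)>0$ follows by reflection.
Hence (iii) implies (i).
\end{proof}

\section{Distributions beyond the Gaussian}\label{sec:additive}

We return to the additive model $X_i=\theta+Z+Z_i$, with $\Theta\subset\R$ and independent terms.
The shock $Z$ has density $\psi$, and each noise term $Z_i$ has density $h$.
Both densities are symmetric, positive, and continuous, and $h$ is log-concave.
We assume that both are differentiable for large arguments and have \emph{tail rates}
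\[ \lambda=\lim_{z\to\infty}-\frac{\psi'(z)}{\psi(z)}\in[0,\infty],\qquad \nu=\lim_{z\to\infty}-\frac{h'(z)}{h(z)}\in(0,\infty]. \]
A normal density has rate $\infty$, Laplace and logistic densities have finite positive rates, and a Student $t$ density has rate $0$.
We do not assume monotone likelihood ratios in $\theta$.

\begin{theorem}\label{thm:additive}
If $\lambda\ge\nu$, every parameter is commonly learned, at the speed given in Theorem~\ref{thm:compact}.
If $\lambda<\nu$, there is $p<1$ such that no parameter is common $p$-belief at any date or after any history.
\end{theorem}

\begin{proof}
Since $h$ is log-concave, the kernel $h(x-z)$ is totally positive of order two.
The composition of such kernels with respect to any measure is again totally positive of order two \citep{karlin68}.
Hence $\pi(x,y)=\int\psi(z)h(x-\theta-z)h(y-\theta-z)\,dz$ is affiliated.
It is also continuous and positive, as is its marginal, so Condition~\ref{cond:reg} holds.

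By translation take $\theta=0$.
Given $X_1=x$, the noise $Z_1$ has density proportional to $h(e)\psi(x-e)$, and $Z_2$ is independent of it with density $h$.
Moreover,
\[ G(x)=\Pr[Z_2\le Z_1\mid X_1=x],\qquad G(-x)=1-G(x). \]

Suppose $\lambda\ge\nu$, and fix $m$.
Since $\lambda>0$, the density $\psi$ is eventually decreasing.
For large $x$, then,
\[ \Pr[Z_1\le m\mid X_1=x]\le\Big(\int_m^\infty h(e)\frac{\psi(x-e)}{\psi(x-m)}\,de\Big)^{-1}. \]
The integrand tends to $h(e)e^{\lambda(e-m)}$ as $x\to\infty$.
This limit has infinite integral.
That is clear if $\lambda=\infty$.
Otherwise $\nu$ is finite, and log-concavity gives $h(e)\ge h(0)e^{-\nu e}$ for $e\ge0$.
By Fatou's lemma, the displayed probability tends to $0$ for every $m$.
Hence $G(+\infty)=1$ and $G(-\infty)=0$, and Proposition~\ref{prop:equiv} and Theorem~\ref{thm:compact} apply.

Suppose instead that $\lambda<\lambda'<\nu$.
Outside a compact interval, $|\psi'/\psi|\le\lambda'$.
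So there is $C$ with $\psi(x-e)/\psi(x)\le Ce^{\lambda'|e|}$ for all $x$ and $e$.
Also, $h(e)e^{\lambda'|e|}$ is integrable.
By dominated convergence, $h(e)\psi(x-e)/\psi(x)$ tends to $h(e)e^{\lambda e}$ in $L^1$ as $x\to\infty$.

This has two consequences.
First, $G(+\infty)=\Pr[Z_2\le\tilde Z]$, where $\tilde Z$ is independent of $Z_2$ with density proportional to $h(e)e^{\lambda e}$.
This number lies in $(0,1)$, so $G$ is bounded away from both $0$ and $1$.
Second, $f^0(x)/\psi(x)$ has a finite positive limit, so
\[ f^{\theta'}(x)/f^0(x)\to e^{\lambda\theta'}\ge1\qquad\text{for }\theta'>0. \]
Proposition~\ref{prop:fail} therefore applies if there is a larger parameter, and its reflection applies if there is a smaller one.
Take the maximum of the resulting values of $p$ over $\Theta$.
\end{proof}

In the Laplace example of the introduction, $\lambda=1$ and $\tilde Z\sim N(1,1)$, so $G(+\infty)=\Phi(1/\sqrt2)$.
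As $\psi$ is log-concave, the posterior of $Z_1$ increases with $x$ in the likelihood ratio order, and so $G$ is nondecreasing.
Thus $\kappa\approx0.240$, and Proposition~\ref{prop:fail} rules out common $p$-belief for all $p>0.893$.

\section{Discussion}

For affiliated signals, common learning depends on how an agent explains an extreme observation.
If she treats it as her own outlier, she expects her peers to be less extreme, and doubts about the parameter stay confined to rare histories.
If she thinks a peer may well have seen something even more extreme, those doubts spread to every history.
Correlation does not distinguish these cases.
Shrinking a Laplace shock makes the correlation as small as we like, yet with normal noise common learning still fails.

\paragraph{Coarser signals.}
Suppose the agents in the Laplace example recorded only whether each signal exceeds $1/2$.
They would still learn $\theta$, and their signals would be finite, so they would learn it commonly.
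As in the peer prediction setting of \citet{fkm25}, the conclusion for a binary signal differs from that for the real-valued signal behind it.

\paragraph{Cases not covered.}
Our positive argument needs $G$ to converge to $1$, and our negative argument needs it to stay bounded away from $1$.
We do not decide the case where $G$ oscillates with upper limit $1$.
For asymmetric or multidimensional signals, we have only the sufficient condition of Theorem~\ref{thm:compact}.

\paragraph{The critical level of belief.}
With two agents, the critical path bound of \citet{km97} gives common $p$-belief with probability tending to $1$ for every $p<1/2$.
When common learning fails, the critical value of $p$ therefore lies between $1/2$ and the bound in Proposition~\ref{prop:fail}.
It would be interesting to determine it exactly.

\appendix

\section{Omitted Proof for General Signal Spaces}\label{app:small}

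We use the following form of the General Hypercontractivity Theorem \citep[Chapter~10]{od14}.
Consider a product of finite probability spaces, in each of which every outcome has probability at least $\alpha>0$.
Let $N_r$ be the noise operator that keeps each coordinate with probability $r<1$ and resamples it otherwise, independently across coordinates.
There is $\gamma\in(0,1)$, depending only on $\alpha$ and $r$, such that
\begin{equation}\label{eq:hyper}
\langle\xi,N_r\xi\rangle=\|N_{\sqrt r}\,\xi\|_2^2\le\|\xi\|_{2/(1+\gamma)}^2\qquad\text{for every function }\xi.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Take one pair $(U,U')$ in the family, with operator $K$.
By compactness, $K$ attains its norm on mean-zero functions.
If that norm were $1$, some nonconstant $\varphi(U)$ would almost surely equal a function of $U'$, contradicting connectedness.
So there is $\rho<1$ that bounds this norm for every pair in the family.
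Let $r=(1+\rho^2)/2$, and choose $\zeta>0$ with $\rho^2/r+\zeta^2/s\le1$.

Let $\Pi_0$ denote expectation.
Conditional expectations on an increasing generating sequence of finite partitions converge strongly to the identity.
Since $K^*$ is compact, there is therefore a finite partition of the values of $U$ whose conditional expectation $\Pi_1$ satisfies $\|K(I-\Pi_1)\|\le\zeta$.
We may assume that its cells have positive probability.

Write $\varphi=\varphi_0+\varphi_1+\varphi_2$ according to the orthogonal projections $\Pi_0$, $\Pi_1-\Pi_0$, and $I-\Pi_1$.
By the Cauchy--Schwarz inequality,
\[ \|K\varphi\|_2^2\le\|\varphi_0\|_2^2+(\rho\|\varphi_1\|_2+\zeta\|\varphi_2\|_2)^2\le\|\varphi_0\|_2^2+r\|\varphi_1\|_2^2+s\|\varphi_2\|_2^2. \]
In other words, $0\preceq K^*K\preceq\Gamma$, where $\Gamma=\Pi_0+r(\Pi_1-\Pi_0)+s(I-\Pi_1)$.
Tensor products preserve the order of positive semidefinite operators.
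Writing $\Gamma_t$ for the operator of the $t$-th pair, we obtain
\[ \E\big[\Pr[A\mid U_1',\dots,U_T']^2\big]\le\Big\langle\mathbf 1_A,\Big(\bigotimes_t\Gamma_t\Big)\mathbf 1_A\Big\rangle. \]

The operator $\bigotimes_t\Gamma_t$ is a scalar on each tensor product of the three ranges.
If any factor is the range of $I-\Pi_1$, the scalar is at most $s$.
The other products span the functions of the $T$ partition cells, and on these the operator equals $N_r$.
Let $\xi$ be the conditional probability of $A$ given the cells.
Then the right side above is at most $s\Pr[A]+\langle\xi,N_r\xi\rangle$.

Only finitely many partitions occur, so \eqref{eq:hyper} applies with one $\gamma$ for all $T$.
Since $0\le\xi\le1$ and $\E\xi=\Pr[A]$, we have $\|\xi\|_{2/(1+\gamma)}^2\le\Pr[A]^{1+\gamma}$.
This proves the lemma.
\end{proof}

\end{document}
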